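# A short proof of the Bouten–van Handel approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouten and van Handel characterised the convergence of repeated quantum interactions to a unitary cocycle in terms of possibly unbounded generators. We give a short, self-contained proof: a telescoping sum, one Duhamel identity, and unitarity. No Trotter–Kato or Kurtz theorem is used.

The printed statement overlooks a phase, and is false if read literally. We add the missing normalisation and prove that it is necessary, so no valid case of the theorem is lost. We also determine exactly what the literal hypothesis implies.

## 1. Setting and results

Let $\mathcal H\neq\{0\}$ be a complex Hilbert space. Inner products are linear in the second variable. Let $\mathcal F$ and $\mathcal F_t$ be the symmetric Fock spaces over $L^2(\mathbb R_+;\mathbb C^n)$ and $L^2([0,t];\mathbb C^n)$. The exponential vectors $e(f)$ are total, depend continuously on $f$, and factorise over disjoint time intervals. Write
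$$\Omega=e(0),\qquad e_t(\alpha)=e(\alpha 1_{[0,t]})\quad(\alpha\in\mathbb C^n).$$
We regard $\mathcal F_t$ as a subspace of $\mathcal F$ by tensoring with the vacuum. Operators are extended by tensoring with the identity. If $X$ acts on $\mathcal H\otimes\mathcal F_t$, then $X^{(s)}$ is its shift to the time interval $[s,s+t]$.

Fix a **unitary cocycle** $U$. This is a strongly continuous family of unitaries such that $U_t$ acts on $\mathcal H\otimes\mathcal F_t$ and $U_{s+t}=U_sU_t^{(s)}$.

For $k\ge1$ we always write $N=2^k$ and $h=2^{-k}$. Let $R^k$ be a unitary on $\mathcal H\otimes\mathcal F_h$. Its **walk** is
$$R^k_t=R^k\,(R^k)^{(h)}\cdots(R^k)^{((m-1)h)},\qquad m=\lfloor tN\rfloor .$$
This includes the setting of [BvH], where $U$ also solves a Hudson–Parthasarathy equation. As remarked there, the equation plays no role in the theorem.

### Slices

For a contraction $X$ on $\mathcal H\otimes\mathcal K$ and nonzero $\psi,\varphi\in\mathcal K$, define a contraction $X[\psi,\varphi]$ on $\mathcal H$ by
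$$\langle u,X[\psi,\varphi]v\rangle=\frac{\langle u\otimes\psi,\,X(v\otimes\varphi)\rangle}{\|\psi\|\,\|\varphi\|}.$$
We use two elementary rules. First, if all four vectors have norm at least $1$, then
$$\|X[\psi,\varphi]-X[\psi',\varphi']\|\le\|\psi-\psi'\|+\|\varphi-\varphi'\|, \tag{A}$$
because normalising such vectors does not increase distances. Second, if $X$ acts on $\mathcal H\otimes\mathcal K_1$ and $Y$ on $\mathcal H\otimes\mathcal K_2$, then
$$(XY)[\psi_1\otimes\psi_2,\varphi_1\otimes\varphi_2]=X[\psi_1,\varphi_1]\;Y[\psi_2,\varphi_2], \tag{B}$$
because the partial inner product with $\psi_2$ commutes with $X$.

For $\alpha,\beta\in\mathbb C^n$ put
$$T_t^{\alpha\beta}=U_t[e_t(\alpha),e_t(\beta)].$$
This is a contraction semigroup by (B). It is strongly continuous by (A) and the continuity of $U$. Let $L^{\alpha\beta}$ be its generator, and let $\mathcal D^{\alpha\beta}$ be any core for $L^{\alpha\beta}$.

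### The theorem

Let $u\in\operatorname{Dom}L^{\alpha\beta}$. An **approximation** of $(\alpha,\beta,u)$ consists of vectors $u^k\in\mathcal H$ and nonzero $\psi^k,\varphi^k\in\mathcal F_h$ such that
$$u^k\to u,\qquad(\psi^k)^{\otimes N}\to e_1(\alpha),\qquad(\varphi^k)^{\otimes N}\to e_1(\beta),$$
$$N\big(R^k[\psi^k,\varphi^k]-I\big)u^k\to L^{\alpha\beta}u .$$
Theorem 1 of [BvH] asserts that the following conditions are equivalent.

**(i)** Every $(\alpha,\beta,u)$ with $u\in\mathcal D^{\alpha\beta}$ has an approximation.

**(ii)** For all $\tau<\infty$ and $\xi\in\mathcal H\otimes\mathcal F$, we have $\ \sup_{0\le t\le\tau}\|R_t^{k*}\xi-U_t^*\xi\|\to0$.

A correction is needed, because $N$-th tensor powers do not detect $N$-th roots of unity.

**Counterexample to (i) ⇒ (ii).** Take $U_t=I$ and $R^k=-I$. Choose $u^k=u$, $\psi^k=e_h(\alpha)$ and $\varphi^k=-e_h(\beta)$. Since $N$ is even and $R^k[\psi^k,\varphi^k]=T_h^{\alpha\beta}$, condition (i) holds. But $R^k_t=(-1)^{\lfloor tN\rfloor}I$, so (ii) fails.

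Given an approximation, put $a_k=\langle\Omega,\psi^k\rangle$ and $b_k=\langle\Omega,\varphi^k\rangle$. Then $a_k^N\to1$ and $b_k^N\to1$. So for large $k$ we may define its **phase**
$$\sigma_k=\overline{a_k}\,b_k/|a_kb_k|.$$
Call the approximation **in phase** if $N(\sigma_k-1)\to0$. This is automatic when $\psi^k$ and $\varphi^k$ have vacuum component $1$, as exponential vectors and their truncations do.

**Theorem 1.** *Condition* (ii) *holds if and only if every $(\alpha,\beta,u)$ with $u\in\mathcal D^{\alpha\beta}$ has an approximation that is in phase.*

The next result is not used in the proof of Theorem 1. It shows that the correction is the least possible.

**Theorem 2.** *Condition* (i) *holds if and only if there are $2^k$-th roots of unity $\omega_k$ such that the walks of $\omega_kR^k$ satisfy* (ii). *Moreover:*

- *(a) If* (ii) *holds, then every approximation with $u\ne0$ is in phase.*
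- *(b) If* (i) *holds and a single approximation with $u\neq0$ is in phase, then* (ii) *holds.*

Every application in [BvH] takes $\psi^k=\varphi^k$ when $\alpha=\beta$. By (b), none of them is affected.

## 2. Previous work and what is new

Convergence theorems with bounded coefficients are due to Lindsay and Parthasarathy [LP], Holevo [H], and Attal and Pautrat [AP]. Belton, Gnacik and Lindsay [BGL] gave a simple treatment for bounded generators, using Euler's exponential formula.

For the general equivalence, the only proof I know is the one in [BvH]. The recent paper of Bouten and Gough [BG] restates the theorem, without a phase condition, and refers to [BvH] for the proof.

That proof uses Kurtz's discrete Trotter–Kato theorem ([K], [EK, Theorem 1.6.5]) three times:

1. on $\mathcal H$, to obtain convergence of the semigroups;
2. on a two-sided Fock space, for auxiliary semigroups built from the shift, to obtain uniformity in time;
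3. on $\mathcal H$ again, for the converse.

The textbook proof of Kurtz's theorem rests in turn on the continuous-time Trotter–Kato theorem and Chernoff's $\sqrt n$ lemma.

The proof below needs none of these results, and no auxiliary space. Its main point is to **sum the generator condition before doing anything else**. After summation the large factor $N$ is gone, so $u^k,\psi^k,\varphi^k$ can be discarded at once. What remains is linear in $u$ and continuous in the graph norm. Uniformity in time then follows by running the weak convergence argument at varying times $t_k\to t$.

This also handles a point that the original proof passes over. Condition (i) lets $\psi^k,\varphi^k$ depend on $u$, whereas Kurtz's theorem needs one sequence of contractions for all $u$.

To my knowledge, the counterexample and Theorem 2 are also new. The phase is lost in [BvH, Lemma 1], whose formula omits the scalar factor contributed by the time slices after $t$.

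The individual devices are classical. The factorisation in Step 3 is the semigroup decomposition of [LW, BvH, BGL], and [BvH] also uses unitarity to pass from weak to strong convergence at a fixed time. Working with an integrated equation is the idea behind the martingale problem [EK, Chapter 4]. Duhamel's formula and discrete resolvents are standard in semigroup approximation.

We use only the following basic facts about a strongly continuous contraction semigroup $T$ with generator $L$ [EN, Section II.1]:

- For $u\in\operatorname{Dom}L$, we have $T_tu\in\operatorname{Dom}L$ and $\frac{d}{dt}T_tu=LT_tu=T_tLu$.
- $\operatorname{Dom}L^2$ is dense.
- $(I-L)^{-1}x=\int_0^\infty e^{-t}T_tx\,dt$ for every $x\in\mathcal H$.

## 3. Proof of Theorem 1

Put
$$S_k^{\alpha\beta}=R^k[e_h(\alpha),e_h(\beta)],\qquad P_k^{\alpha\beta}(t)=(S_k^{\alpha\beta})^{\lfloor tN\rfloor}.$$
We drop $\alpha,\beta$ when they are fixed. By (B),
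$$S_k^{\,j}=R^k_{jh}[e_{jh}(\alpha),e_{jh}(\beta)]. \tag{1}$$

### Sufficiency

**Step 1: telescope.** For $u\in\operatorname{Dom}L$ define
$$\Delta_k(t)u=P_k(t)u-u-\int_0^tP_k(s)Lu\,ds,\qquad p_k(u)=\sup_{0\le t\le1}\|\Delta_k(t)u\|.$$
We claim that $p_k(u)\to0$ whenever $(\alpha,\beta,u)$ has an in-phase approximation.

For $j\le N$, the orthogonal projection onto $\mathcal F_{jh}$ sends $(\psi^k/a_k)^{\otimes N}-e_1(\alpha)$ to $(\psi^k/a_k)^{\otimes j}-e_{jh}(\alpha)$. The first vector tends to $0$, so the second does too, uniformly in $j$. The same holds for $\varphi^k/b_k$. By (B), the contraction $Q_k=R^k[\psi^k,\varphi^k]$ satisfies
$$Q_k^{\,j}=\sigma_k^{\,j}\,R^k_{jh}\big[(\psi^k/a_k)^{\otimes j},(\varphi^k/b_k)^{\otimes j}\big].$$
Since $|\sigma_k^j-1|\le N|\sigma_k-1|\to0$, (A) and (1) give
$$\max_{j\le N}\|Q_k^{\,j}-S_k^{\,j}\|\to0.$$

Now consider the telescoping identity
$$Q_k^{\,m}u^k-u^k=h\sum_{j=0}^{m-1}Q_k^{\,j}\;N(Q_k-I)u^k .$$
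Replace the powers $Q_k^{\,m},Q_k^{\,j}$ by those of $S_k$, the vector $N(Q_k-I)u^k$ by $Lu$, and $u^k$ on the left by $u$. The error tends to $0$ uniformly in $m\le N$. For $m=\lfloor tN\rfloor$, the resulting right side differs from $\int_0^tP_k(s)Lu\,ds$ by at most $h\|Lu\|$. This proves the claim.

Thus $p_k\to0$ pointwise on the core. Each $p_k$ is a seminorm with $p_k(u)\le2\|u\|+\|Lu\|$, so
$$p_k(u)\to0\qquad\text{for all }u\in\operatorname{Dom}L. \tag{2}$$

**Step 2: Duhamel.** Let $G_k(t)x=\int_0^t(P_k(s)-T_s)x\,ds$. Since $T_tu-u=\int_0^tT_sLu\,ds$, we have
$$\Delta_k(t)u=(P_k(t)-T_t)u-G_k(t)Lu\qquad(u\in\operatorname{Dom}L). \tag{3}$$
For $w\in\operatorname{Dom}L$, the function $s\mapsto G_k(s)T_{t-s}w$ is continuous and piecewise $C^1$ on $[0,t]$. By (3), its derivative is $\Delta_k(s)T_{t-s}w$. Hence
$$G_k(t)w=\int_0^t\Delta_k(s)T_{t-s}w\,ds.$$
For $u\in\operatorname{Dom}L^2$, insert this into (3) with $w=Lu$ to get
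$$\sup_{0\le t\le1}\|P_k(t)u-T_tu\|\le p_k(u)+\int_0^1p_k(T_sLu)\,ds .$$
The integrand is at most $2\|Lu\|+\|L^2u\|$. So the right side tends to $0$ by (2) and dominated convergence. Since $\operatorname{Dom}L^2$ is dense and $P_k(t),T_t$ are contractions,
$$\sup_{0\le t\le1}\|P_k(t)u-T_tu\|\to0\qquad\text{for all }u\in\mathcal H. \tag{4}$$

**Step 3: unitarity.** We may take $\tau$ to be a positive integer. Since $[0,\tau]$ is compact, it suffices to show that $R^{k*}_{t_k}\xi-U_{t_k}^*\xi\to0$ whenever $t_k\to t$ in $[0,\tau]$, with $k$ running through any subsequence.

Let $f,g$ be compactly supported step functions with dyadic jump points. Divide $[0,\tau]$ into consecutive intervals $J_1,\dots,J_r$, with dyadic endpoints and lengths at most $1$, such that $(f,g)=(\alpha_i,\beta_i)$ on $J_i$. Let $\ell_i(s)$ be the length of $J_i\cap[0,s]$. Let $c(s)$ be the inner product of the normalisations of $e(f1_{[s,\infty)})$ and $e(g1_{[s,\infty)})$. The functions $\ell_i$ and $c$ are continuous.

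Once the endpoints are multiples of $h$, rule (B) gives
$$R^k_{t_k}[e(f),e(g)]=c(h\lfloor t_kN\rfloor)\;P_k^{\alpha_1\beta_1}(\ell_1(t_k))\cdots P_k^{\alpha_r\beta_r}(\ell_r(t_k)),$$
$$U_t[e(f),e(g)]=c(t)\;T^{\alpha_1\beta_1}_{\ell_1(t)}\cdots T^{\alpha_r\beta_r}_{\ell_r(t)} .$$
By (4) and strong continuity, each factor in the first line converges strongly to the corresponding factor in the second. All factors are contractions, so the products converge strongly. These vectors $e(f)$ are total and the walks are unitary, so $R^k_{t_k}\to U_t$ weakly. Therefore
$$\|R^{k*}_{t_k}\xi-U_t^*\xi\|^2=2\|\xi\|^2-2\operatorname{Re}\langle\xi,R^k_{t_k}U_t^*\xi\rangle\to0 .$$
Also $\|U_{t_k}^*\xi-U_t^*\xi\|=\|(U_t-U_{t_k})U_t^*\xi\|\to0$. This proves (ii).

### Necessity

Assume (ii). For each $t$, the unitaries $R^k_t$ converge weakly to the unitary $U_t$, hence strongly. By (1) and (A), $P_k(t)\to T_t$ strongly.

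Given $u\in\operatorname{Dom}L$, put $x=u-Lu$ and
$$u^k=h\sum_{j\ge0}(1+h)^{-j-1}S_k^{\,j}x=\int_0^\infty(1+h)^{-\lfloor tN\rfloor-1}P_k(t)x\,dt .$$
The weight in the integral tends to $e^{-t}$ and is at most $2^{-t}$. Hence
$$u^k\to\int_0^\infty e^{-t}T_tx\,dt=u.$$
The geometric series gives $((1+h)I-S_k)u^k=hx$, so
$$N(S_k-I)u^k=u^k-x\to Lu .$$
Thus $u^k$, $\psi^k=e_h(\alpha)$ and $\varphi^k=e_h(\beta)$ form an approximation with $\sigma_k=1$. ∎

## 4. The literal hypothesis: proof of Theorem 2

For $\omega^N=1$ we have
$$(\omega R^k)[\psi,\varphi]=R^k[\psi,\omega\varphi],\qquad(\omega\varphi)^{\otimes N}=\varphi^{\otimes N}. \tag{5}$$
So (i) is unchanged when each $R^k$ is multiplied by a $2^k$-th root of unity. Together with Theorem 1, this proves the "if" part. Now assume (i).

**The roots of an approximation.** Every approximation has $\sigma_k^N\to1$. Write $\sigma_k=\omega_ke^{i\theta_k}$ with $\omega_k^N=1$ and $|N\theta_k|\le\pi$. Then $N\theta_k\to0$. Call $(\omega_k)$ the *roots* of the approximation, and identify two such sequences if they agree for large $k$.

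By (5), $(u^k,\psi^k,\overline{\omega_k}\varphi^k)$ is an in-phase approximation for the interactions $\omega_kR^k$. Apply the claim of Step 1 to it at the times $mh$, and divide by $\omega_k^m$. This gives
$$\max_{m\le N}\Big\|S_k^{\,m}u-\omega_k^{-m}u-h\sum_{j=0}^{m-1}\omega_k^{\,j-m}S_k^{\,j}Lu\Big\|\to0. \tag{6}$$

**All approximations with $u\neq0$ have the same roots.** Parametrise the triples with $u\ne0$ by the connected space
$$Z=\mathbb C^n\times\mathbb C^n\times(\mathcal H\setminus\{0\}),$$
where $(\alpha,\beta,x)$ corresponds to $u=(I-L^{\alpha\beta})^{-1}x$. By (i) and the core property, the points that have an approximation are dense in $Z$.

By (A) and the integral formula for the resolvent, $u$ and $Lu=u-x$ are continuous on $Z$. By (A) and (1), $S_k^{\,j}$ is norm continuous in $(\alpha,\beta)$, uniformly in $k$ and $j\le N$.

Fix a point of $Z$, with its $u$, $L$ and $S_k$. Choose $\delta=2^{-p}$, with $p\in\mathbb N$, such that $2\delta\|Lu\|\le\|u\|$. By (6) and the continuity just noted, the point has an open neighbourhood $V$ with the following property. For the roots $(\omega_k)$ of any approximation at any point of $V$, the maximum in (6), formed with our *fixed* $u,L,S_k$, is eventually at most $\delta\|u\|/5$.

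Take two such root sequences and a large $k\ge p$. Set
$$\rho=\omega_k/\omega_k',\qquad M=\max_{0\le m\le\delta N}|\rho^m-1|.$$
Subtracting the two expressions in (6), for $m\le\delta N$, gives
$$M\|u\|\le\tfrac25\delta\|u\|+\delta M\|Lu\|\le\tfrac25\delta\|u\|+\tfrac12M\|u\|.$$
Hence $M<\delta$. Every $j\le N$ is a sum of $1/\delta$ integers from $[0,\delta N]$, so $|\rho^j-1|\le M/\delta<1$. Thus all $\rho^j$ have positive real part, and $\sum_{j=0}^{N-1}\rho^j\ne0$. As $\rho^N=1$, this forces $\rho=1$.

So the approximations at points of $V$ share one root sequence. By density, this defines a locally constant function on $Z$. It is constant because $Z$ is connected.

**Conclusion.** Let $(\omega_k)$ be the common root sequence. For the interactions $\omega_kR^k$, every triple with $0\ne u\in\mathcal D^{\alpha\beta}$ has an in-phase approximation. For $u=0$, take $u^k=0$ and exponential vectors. By Theorem 1, the walks of $\omega_kR^k$ satisfy (ii).

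Distinct $N$-th roots of unity are at least $4/N$ apart. So an approximation is in phase exactly when its roots are eventually $1$. This gives (b). Finally, if (ii) holds, then Theorem 1 supplies (i) with in-phase approximations. The common roots are then eventually $1$, which gives (a). ∎
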